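# Least-perimeter partitions of Gaussian measures into many cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a centered Gaussian measure on $\mathbb R^n$ or on a separable Hilbert space, with covariance eigenvalues $\lambda_j$. We show that the least weighted perimeter of a partition into $k$ cells of equal measure is asymptotic to $(\frac12\sum_j(\theta-1/\lambda_j)_+)^{1/2}$, where $\theta$ solves $\sum_j\log_+(\theta\lambda_j)=2\log k$. The relative error tends to zero, uniformly in $\mu$ and $k$, as a certain effective dimension grows. For the standard Gaussian measure the value is $(\frac n2(k^{2/n}-1))^{1/2}$ as $n,k\to\infty$. This gives a first-order solution of the Gaussian multi-bubble problem for equal cells in the open range $k>n+1$. For Wiener measure on $L^2[0,1]$ the value is $\pi(\log k)^{3/2}/\sqrt3$. Cells of unequal measure are also treated. Asymptotically optimal partitions are assembled from tessellations generated by max-stable processes.

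**Keywords:** Gaussian isoperimetry; max-stable processes; multi-bubble problem; random tessellations; relative entropy; water-filling

## 1. Introduction

Among all sets of given standard Gaussian measure, half-spaces have the smallest weighted perimeter, by the theorem of Sudakov and Tsirelson [16] and Borell [3]. For a Gaussian measure $\mu$ on $\mathbb R^n$ with density $p$, the weighted perimeter of a Borel set $A$ is

$$
\operatorname{Per}_\mu(A)=\sup\Big\{\int_A\operatorname{div}(pV)\,dx:\ V\in C_c^1(\mathbb R^n;\mathbb R^n),\ |V|\le1\Big\}.\tag{1}
$$

When finite, it equals $\int_{\partial^*A}p\,d\mathcal H^{n-1}$, where $\partial^*A$ is the reduced boundary; see Maggi [13] for sets of finite perimeter. For a Borel partition $\mathcal A=(A_1,\dots,A_k)$ put $\operatorname{Per}_\mu(\mathcal A)=\frac12\sum_i\operatorname{Per}_\mu(A_i)$, so that each interface is counted once. Given $k\ge2$ and a vector $\mathbf v=(v_1,\dots,v_k)$ of positive numbers with sum one, the multi-bubble problem asks for

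$$
I_\mu(\mathbf v)=\inf\{\operatorname{Per}_\mu(\mathcal A):\ \mu(A_i)=v_i\text{ for all }i\}.
$$

We write $I_\mu(k)$ if all $v_i$ equal $1/k$, and denote the standard Gaussian measure by $\gamma_n$.

Corneli *et al.* [4] solved the problem for $\gamma_n$ and three cells of nearly equal measure. Milman and Neeman [14] proved that, for $2\le k\le n+1$ and every $\mathbf v$, the infimum $I_{\gamma_n}(\mathbf v)$ is attained by the Voronoi cells of $k$ suitably placed equidistant points. In this range $I_{\gamma_n}(k)\sim\sqrt{\log k}$ as $k\to\infty$.

For $k>n+1$ there are no $k$ equidistant points in $\mathbb R^n$, and the problem is open. The value found in [14] remains a lower bound, but it does not depend on $n$. To our knowledge, not even the leading term of $I_{\gamma_n}(k)$ has been determined when $k$ grows exponentially with $n$. For other covariances the bound obtained from [14] by a linear change of variables involves only the largest eigenvalue.

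Partitions with small boundary have been produced at random in several settings. Kindler *et al.* [9] used consistent sampling to construct periodic foams whose area has the optimal order in the dimension. Dombry and Kabluchko [5] studied the tessellations associated with max-stable random fields. Li and El Gamal [11] used a similar Poisson construction to represent a channel by an index whose entropy is close to the mutual information. For the different problem of minimizing the mean squared error of a $k$-point quantizer, Luschgy and Pagès [12] obtained sharp asymptotics for Gaussian processes with regularly varying eigenvalues.

In this paper we find the leading term of $I_\mu(\mathbf v)$ for an arbitrary covariance, under two conditions: an effective dimension is large, and the cells have comparable cost per unit mass. There is no restriction on the number of cells relative to $n$. For the lower bound we apply the theorem of [14] conditionally on a noisy observation of the random point, and control the conditional cell measures by an entropy inequality. Conditioning of this kind underlies the semigroup method of Bakry and Ledoux [2] and the stochastic localization of Eldan [6].

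Section 2 states the result in $\mathbb R^n$ and gives examples. Section 3 extends it to Hilbert space. The max-stable tessellations behind the upper bound are described in Section 4. All proofs are collected in Section 5.

## 2. The finite-dimensional case

After a rotation we may assume that $\mu$ has covariance $\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n>0$. Write $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$.

### 2.1. Asymptotic formulae

For $v\in(0,1)$ let $\theta(v)>1/\lambda_1$ be the unique solution of

$$
\sum_j\log_+(\theta\lambda_j)=2\log(1/v),\tag{2}
$$

and define

$$
N(v)=\sum_j\Big(1-\frac1{\theta(v)\lambda_j}\Big)_+,\qquad
S(v)=\sqrt{\frac{\theta(v)N(v)}2}=\Big(\frac12\sum_j\Big(\theta(v)-\frac1{\lambda_j}\Big)_+\Big)^{1/2}.\tag{3}
$$

The functions $\theta$, $N$ and $S$ are continuous and decreasing. We call $N(v)$ the effective dimension. The next theorem shows that $S(v)$ is the perimeter needed per unit of mass that is divided into cells of measure $v$.

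**Theorem 2.1.** *For every $\Lambda\ge1$ there are constants $C$ and $N_0$, depending only on $\Lambda$, with the following property. If*

$$
N_*:=\min_iN(v_i)\ge N_0\qquad\text{and}\qquad\max_iS(v_i)\le\Lambda\min_iS(v_i),
$$

*then*

$$
\bigg|\frac{I_\mu(\mathbf v)}{\sum_iv_iS(v_i)}-1\bigg|\le CN_*^{-1/4}.\tag{4}
$$

*In particular, $I_\mu(k)/S(1/k)\to1$ as $N(1/k)\to\infty$, uniformly in $n$, $k$ and the covariance.*

**Remark 2.2.** Equation (2) is the water-filling equation of Gaussian rate-distortion theory, which also governs quantization [12]. Coordinates with $\lambda_j\le1/\theta(1/k)$ do not enter $S(1/k)$. The equal-measure partitions that we construct do not depend on these coordinates.

**Remark 2.3.** The theorem does not identify exact minimizers, and it does not cover bounded effective dimension. In that case the formula itself can fail. For $n=1$, intervals give $I_{\gamma_1}(k)\le(1+o(1))k/(2\sqrt\pi)$, whereas $S(1/k)\sim k/\sqrt2$.

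For the standard Gaussian measure, (2) can be solved explicitly.

**Corollary 2.4.** *If $n,k\to\infty$ in any manner, then*

$$
I_{\gamma_n}(k)=\sqrt{\frac n2\big(k^{2/n}-1\big)}\ \Big(1+O\big(\min(n,\log k)^{-1/4}\big)\Big).
$$

*Hence $I_{\gamma_n}(k)\sim\sqrt{\log k}$ if and only if $\log k=o(n)$.*

### 2.2. Examples

**Example 1 (Cells of different exponential sizes).** Let $\mu=\gamma_n$ and $v_i=e^{-nR_i}$, where all $R_i$ lie in a fixed compact subset of $(0,\infty)$. The cell measures may then differ by exponentially large factors, and Theorem 2.1 gives

$$
I_{\gamma_n}(\mathbf v)=\big(1+O(n^{-1/4})\big)\sqrt{\frac n2}\,\sum_iv_i\sqrt{e^{2R_i}-1}.
$$

**Example 2 (Two variances).** Let $n$ be even, let half of the eigenvalues equal $1$ and the others equal a fixed $\lambda\in(0,1)$. If $(\log k)/n\to R\in(0,\infty)$, then

$$
\lim_{n\to\infty}\frac{4I_\mu(k)^2}{n}=
\begin{cases}
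e^{4R}-1,& R\le\frac14\log(1/\lambda),\\[2pt]
2e^{2R}\lambda^{-1/2}-1-\lambda^{-1},& R>\frac14\log(1/\lambda).
\end{cases}
$$

## 3. The infinite-dimensional case

Let $\mu$ be a nondegenerate centered Gaussian measure on an infinite-dimensional separable Hilbert space. In an eigenbasis of the covariance, $\mu$ is the law of a sequence $X=(X_j)_{j\ge1}$ of independent $\mathcal N(0,\lambda_j)$ variables, where $\lambda_1\ge\lambda_2\ge\dots>0$ and $\sum_j\lambda_j<\infty$. Let $\mu_n$ be the law of $(X_1,\dots,X_n)$. For a Borel set $A$ consider the random section

$$
A^{(n)}=\{x\in\mathbb R^n:(x,X_{n+1},X_{n+2},\dots)\in A\},
$$

and put

$$
\operatorname{Per}_\mu(A)=\lim_{n\to\infty}\mathbb E\operatorname{Per}_{\mu_n}(A^{(n)}).\tag{5}
$$

The sequence is nondecreasing, since slicing does not increase the mean perimeter. The limit is the total variation of $\mathbf 1_A$, with gradients measured in the Hilbert norm. We define $I_\mu$, $\theta$, $N$ and $S$ as before. The sums in (2) and (3) have finitely many nonzero terms.

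**Theorem 3.1.** *Theorem 2.1 also holds in Hilbert space. In particular, for every $\mu$ as above,*

$$
I_\mu(k)\sim S(1/k),\qquad k\to\infty.
$$

No regularity of the eigenvalues is required. For polynomial decay the formula becomes explicit.

**Corollary 3.2.** *If $\lambda_j\sim cj^{-b}$ with $c>0$ and $b>1$, then*

$$
I_\mu(k)\sim\sqrt{\frac{b}{2c(b+1)}}\,\Big(\frac{2\log k}{b}\Big)^{(b+1)/2},\qquad k\to\infty.
$$

**Example 3 (Brownian motion).** Wiener measure on $L^2[0,1]$ has $\lambda_j=\pi^{-2}(j-\frac12)^{-2}$. Therefore

$$
I_\mu(k)\sim\frac{\pi}{\sqrt3}\,(\log k)^{3/2}.
$$

The bounds that use only $\lambda_1$ are of order $\sqrt{\log k}$.

## 4. Construction from max-stable processes

We return to $\mathbb R^n$ and let $\varphi_n$ be the density of $\gamma_n$. Fix $b_1,\dots,b_n\ge0$, not all zero, and put $B=\operatorname{diag}(\sqrt{b_1},\dots,\sqrt{b_n})$. Let $(U_i,W_i)$, $i\in\mathbb N$, be the points of a Poisson process on $\mathbb R\times\mathbb R^n$ with intensity $e^{-u}\,du\,dw$, and set

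$$
\xi_i(x)=U_i+\log\varphi_n(W_i-Bx),\qquad \xi(x)=\max_i\xi_i(x).
$$

This is the storm process of Smith [15], or the Brown–Resnick process with variogram $|Bh|^2$ in the terminology of Kabluchko *et al.* [8]. Following [5], we associate with it the cells

$$
C_i=\{x:\xi_i(x)=\xi(x)\}.
$$

We denote the union of their boundaries by $\Sigma$. If $B$ is a multiple of the identity, this is, up to scale, the Gaussian–Voronoi tessellation of Gusakova *et al.* [7].

**Proposition 4.1.** *Almost surely the nonempty cells form a locally finite covering by closed convex sets with disjoint interiors. Moreover:*

*(i) There is a constant $\kappa\le(\frac12\sum_jb_j)^{1/2}$ such that $\mathbb E\int_\Sigma g\,d\mathcal H^{n-1}=\kappa\int g\,dx$ for all Borel functions $g\ge0$.*

*(ii) With $\rho_j=b_j\lambda_j/(1+b_j\lambda_j)$ and $0<t<1$,*

$$
\mathbb E\sum_i\mu(C_i)^{1+t}\le\prod_j(1+b_j\lambda_j)^{-t/2}(1-t^2\rho_j)^{-1/2}.
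$$

Minimizing $\sum_jb_j$ subject to $\prod_j(1+b_j\lambda_j)^{-1/2}=v$ gives $b_j=(\theta(v)-1/\lambda_j)_+$, which explains (3). The cells $C_i$ have random measures. The next result shows that exact measures can be obtained at little extra cost.

**Proposition 4.2.** *There is an absolute constant $N_1$ with the following property. Let $N(v)\ge N_1$, and let $F=\{x:\alpha\le x_1\le\beta\}$ with $-\infty\le\alpha<\beta\le\infty$. If $v_1,\dots,v_q\ge v$ have sum $\mu(F)$, then $F$ has a Borel partition $A_1,\dots,A_q$ with $\mu(A_i)=v_i$ and*

$$
\frac12\sum_i\operatorname{Per}_\mu(A_i)\le\big(1+5N(v)^{-1/3}\big)S(v)\,\mu(F)+7\sqrt{\theta(v)}.
$$

## 5. Proofs

The lower bound in Theorem 2.1 rests on four lemmas. We write $\Phi$ for the standard normal distribution function and $\varphi=\varphi_1$.

**Lemma 5.1.** *There is an absolute constant $c_0$ such that, for all $n$, $k$ and $\mathbf v$,*

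$$
\sqrt2\,I_{\gamma_n}(\mathbf v)\ge\sum_iv_i\sqrt{2\log(1/v_i)}-c_0.
$$

*Proof.* Taking the product of every cell with $\mathbb R^k$ changes neither measures nor perimeters. By the theorem of Milman and Neeman quoted in Section 1, it follows that $I_{\gamma_n}(\mathbf v)\ge\operatorname{Per}_{\gamma_k}(\Omega)$. Here

$$
\Omega_i=\{z\in\mathbb R^k:z_i+h_i=\max_j(z_j+h_j)\},
$$

and the constants $h_i$ are such that $\gamma_k(\Omega_i)=v_i$.

Let $Z\sim\gamma_k$, and let $J$ be the index of the cell containing $Z$. The outer normal of $\Omega_i$ on its interface with $\Omega_j$ is $(e_j-e_i)/\sqrt2$. The divergence theorem for the field $\varphi_ke_i$ therefore gives $\mathbb E[Z_i;J=i]=\operatorname{Per}_{\gamma_k}(\Omega_i)/\sqrt2$. Summing over $i$,

$$
\sqrt2\operatorname{Per}_{\gamma_k}(\Omega)=\mathbb EZ_J.
$$

If $J'$ is any other random index with law $\mathbf v$, then $Z_J+h_J\ge Z_{J'}+h_{J'}$, and hence $\mathbb EZ_J\ge\mathbb EZ_{J'}$.

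Let $J'$ minimize $-v_i^{-1}\log\Phi(Z_i)$. These variables are independent and exponential with rates $v_i$. Thus $J'$ has law $\mathbf v$ and is independent of the minimum, which is standard exponential. Given $J'=i$, the variable $Z_{J'}$ consequently has distribution function $\Phi^{1/v_i}$.

It remains to bound the mean of the distribution $\Phi^{1/v}$. With $a=\sqrt{2\log(1/v)}$, this mean is at least $a-\int_{-\infty}^a\Phi(t)^{1/v}\,dt$. For $t\ge0$ we have $1-\Phi(t)\ge\varphi(t+1)$. So, for $0\le x\le a-1$,

$$
\Phi(a-1-x)^{1/v}\le\exp\big(-\varphi(a-x)/v\big)\le\exp\big(-e^{x^2/2}/\sqrt{2\pi}\big).
$$

The integral is therefore at most

$$
c_0=\int_{-\infty}^0\Phi(t)\,dt+1+\int_0^\infty\exp\big(-e^{x^2/2}/\sqrt{2\pi}\big)\,dx.\qquad\square
$$

Now fix $s>0$ and a partition $\mathcal A$ of $\mathbb R^n$ with finite perimeter and $\mu(A_i)=v_i$. Let $X\sim\mu$ and $Z\sim\gamma_n$ be independent, and put $Y=X+\sqrt s\,Z$. The conditional law of $X$ given $Y=y$ is

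$$
\mu^y=\mathcal N(\Gamma y,s\Gamma),\qquad\Gamma=\operatorname{diag}\big(\lambda_j/(\lambda_j+s)\big).
$$

Let $J$ now denote the index of the cell containing $X$, and define

$$
f_i(y)=\mu^y(A_i)\in(0,1),\qquad L=-\log f_J(Y),\qquad\tau(x)=\mathbb E\big[\sqrt{2L}\mid X=x\big].
$$

**Lemma 5.2.** *We have*

$$
\sqrt{2s}\,\operatorname{Per}_\mu(\mathcal A)\ge\int\tau\,d\mu-c_0,\tag{6}
$$

$$
\mathbb E[2L\mid X=x]\le\tau(x)^2+1<\infty.\tag{7}
$$

*Proof.* The density of $\mu$ is the mean of the densities of $\mu^Y$. By Tonelli's theorem on the reduced boundaries, $\operatorname{Per}_\mu(\mathcal A)=\mathbb E\operatorname{Per}_{\mu^Y}(\mathcal A)$.

The measure $\mu^y$ is the image of $\gamma_n$ under $T_yz=\Gamma y+(s\Gamma)^{1/2}z$, whose linear part has norm at most $\sqrt s$. Transporting the vector fields in (1) by $T_y$ and using Lemma 5.1, we get

$$
\sqrt{2s}\,\operatorname{Per}_{\mu^y}(\mathcal A)\ge\sqrt2\,\operatorname{Per}_{\gamma_n}(T_y^{-1}\mathcal A)\ge\sum_if_i(y)\sqrt{-2\log f_i(y)}-c_0.
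$$

The last sum is $\mathbb E[\sqrt{2L}\mid Y=y]$, and (6) follows.

For (7), put $A'=(s\Gamma)^{-1/2}A_i$ and $g(m)=\mathbb P(Z+m\in A')$. Then $\bar z:=\nabla\log g(m)=\mathbb E[Z\mid Z+m\in A']$. By Jensen's inequality,

$$
e^{|\bar z|^2}\le\mathbb E\big[e^{\langle\bar z,Z\rangle}\mid Z+m\in A'\big]\le e^{|\bar z|^2/2}/g(m).
$$

Hence $|\nabla\log g|\le\sqrt{-2\log g}$, which means that $\sqrt{-2\log g}$ is $1$-Lipschitz. Since

$$
f_i(x+\sqrt s\,z)=g\big((\Gamma/s)^{1/2}x+\Gamma^{1/2}z\big),
$$

the variable $\sqrt{2L}$ is, given $X=x$, a $1$-Lipschitz function of $Z$. By the Gaussian Poincaré inequality its conditional variance is at most one. $\square$

In the next two lemmas we fix $v\in(0,1)$, abbreviate $\theta=\theta(v)$ and $N=N(v)$, and put

$$
a=\Big(\frac{s\theta N}{1+s\theta}\Big)^{1/2}.\tag{8}
$$

**Lemma 5.3.** *Let $F$ be a union of cells of $\mathcal A$, each of measure at most $v$. For every Borel set $G\subset F$ with $\mu(G)>0$,*

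$$
\mathbb E[2L\mid X\in G]\ge a^2\Big(1-\sqrt{\frac{2}{N\mu(G)}}\Big)-2\log\frac1{\mu(G)}.
$$

*Proof.* Multiplying $X$, $Y$ and the cells by $\sqrt\theta$ replaces $\lambda_j$ by $\theta\lambda_j$ and $s$ by $s\theta$. It leaves $L$, $N$ and $a$ unchanged, so we may assume $\theta=1$. Sums over $j$ in this proof run over the indices with $\lambda_j>1$. With $r_j=1-1/\lambda_j$ we have

$$
\sum_jr_j=N,\qquad\frac12\sum_j\log\lambda_j=\log\frac1v.
$$

Write $D$ for relative entropy, and $\nu_s$ for the convolution of a measure $\nu$ with $\mathcal N(0,s\,\mathrm{Id})$. Let $\omega$ be the centered Gaussian product measure on $\mathbb R^n$ with variances $\min(\lambda_j,1)$. We claim that

$$
D(\nu_s\|\omega_s)\le\frac{D(\nu\|\omega)}{1+s}.\tag{9}
$$

By the Gaussian logarithmic Sobolev inequality, the Ornstein–Uhlenbeck kernel $x\mapsto\varrho x+\sqrt{1-\varrho^2}\,Z$ contracts entropy relative to $\gamma_n$ by the factor $\varrho^2$; see [1], Theorem 5.2.1 and Proposition 5.5.1. After standardizing $\omega$ and $\omega_s$, the addition of $\sqrt s\,Z$ acts in each coordinate as such a kernel, with squared correlation at most $1/(1+s)$. It is thus the kernel with $\varrho^2=1/(1+s)$, followed by a kernel that preserves $\gamma_n$. The second kernel does not increase relative entropy, which proves (9).

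Put $c_j=(\lambda_j-1)/(\lambda_j+s)$. Then

$$
\log\frac{d\mu}{d\omega}(x)=\log v+\frac12\sum_jr_jx_j^2,\qquad
\log\frac{d\mu_s}{d\omega_s}(y)=-\frac12\sum_j\log\frac{\lambda_j+s}{1+s}+\frac{\sum_jc_jy_j^2}{2(1+s)}.
$$

Furthermore $r_j-c_j=sc_j/\lambda_j$, and

$$
\frac12\sum_j\log\frac{\lambda_j+s}{1+s}=\log\frac1v+\frac12\sum_j\log\Big(1-\frac{sr_j}{1+s}\Big)\le\log\frac1v-\frac{sN}{2(1+s)}.
$$

Let $\nu$ have a bounded density with respect to $\mu$. We insert these relations in (9) and use $\int y_j^2\,d\nu_s=\int x_j^2\,d\nu+s$. This gives

$$
D(\nu\|\mu)-D(\nu_s\|\mu_s)\ge\frac{s}{1+s}\Big(D(\nu\|\mu)-\log\frac1v+\frac N2-\frac12\int Q\,d\nu\Big),\tag{10}
$$

where $Q(x)=\sum_jc_j(x_j^2/\lambda_j-1)$. Since $0\le c_j\le r_j\le1$, we have $\int Q^2\,d\mu=2\sum_jc_j^2\le2N$.

For each $i$ such that $G_i=G\cap A_i$ has positive measure, take $\nu=\mu(\,\cdot\mid G_i)$ and put $g_i(y)=\mu^y(G_i)$. Then $D(\nu\|\mu)=-\log\mu(G_i)\ge\log(1/v)$ and $d\nu_s/d\mu_s=g_i/\mu(G_i)$. So the left side of (10) equals $\mathbb E[-\log g_i(Y)\mid X\in G_i]$. We average over $i$ with weights $\mu(G_i)/\mu(G)$ and apply the Cauchy–Schwarz inequality:

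$$
\mathbb E[-2\log g_J(Y)\mid X\in G]\ge\frac{s}{1+s}\big(N-\mathbb E[Q(X)\mid X\in G]\big)\ge a^2\Big(1-\sqrt{\frac2{N\mu(G)}}\Big).
$$

Finally, conditioning on $Y$ shows that

$$
\mathbb E\Big[\frac{f_J(Y)}{g_J(Y)};X\in G\Big]=\sum_{i:\,\mu(G_i)>0}\mathbb Ef_i(Y)\le1.
$$

By Jensen's inequality, $\mathbb E[\log(f_J(Y)/g_J(Y))\mid X\in G]\le\log(1/\mu(G))$. The lemma follows. $\square$

**Lemma 5.4.** *For $F$ as in Lemma 5.3,*

$$
\int_F\tau\,d\mu\ge a\,\mu(F)-\Big(3\sqrt{s\theta}+\frac5a\Big)\sqrt{\mu(F)}.
$$

*Proof.* Put $m=\mu(F)$. For $0<u<m$ let

$$
t(u)=\inf\{t:\mu(F\cap\{\tau\le t\})\ge u\},
$$

so that $\int_F\tau\,d\mu=\int_0^mt(u)\,du$. The set $G=F\cap\{\tau\le t(u)\}$ has measure at least $u$. By (7) and Lemma 5.3,

$$
t(u)^2\ge a^2-e(u),\qquad e(u)=a^2\sqrt{\frac2{Nu}}+2\log\frac1u+1.
$$

As $t(u)\ge0$, this implies $t(u)\ge a-e(u)/a$. Using $a^2\le s\theta N$ and $m\log(1/m)\le\sqrt m$, we obtain

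$$
\frac1a\int_0^me(u)\,du=\frac{2\sqrt2\,a\sqrt m}{\sqrt N}+\frac{3m+2m\log(1/m)}a\le\Big(3\sqrt{s\theta}+\frac5a\Big)\sqrt m.\qquad\square
$$

**Proof of Theorem 2.1.** Implied constants depend only on $\Lambda$, and we take $N_0\ge\max(1,N_1)$. The three functions $\theta$, $N$ and $S$ take their smallest values $\theta_*$, $N_*$ and $S_*$ on $\{v_1,\dots,v_k\}$ at the largest $v_i$. Since $S^2=\theta N/2$, the hypothesis gives $\theta_*\le\theta(v_i)\le\Lambda^2\theta_*$. Put

$$
\varepsilon=N_*^{-1/4},\qquad T=\sum_iv_iS(v_i).
$$

Then $T\ge S_*$ and $\sqrt{\theta_*}=\sqrt2\,\varepsilon^2S_*$.

Split the indices into $M\le\Lambda/\varepsilon$ nonempty classes, on each of which $S(v_i)$ varies by at most $\varepsilon S_*$. For the class $c$, let $m_c$, $v_c^+$ and $v_c^-$ be the sum, the maximum and the minimum of its $v_i$. Then

$$
\sum_cm_cS(v_c^+)\ge(1-\varepsilon)T,\qquad\sum_cm_cS(v_c^-)\le(1+\varepsilon)T.\tag{11}
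$$

*Lower bound.* Let $\mathcal A$ be a partition with measures $\mathbf v$ and finite perimeter, and take $s=\varepsilon/\theta_*$. We apply Lemma 5.4 with $v=v_c^+$ to the union of the cells in class $c$. Here $\varepsilon\le s\theta(v_c^+)\le\Lambda^2\varepsilon$, so the number $a=a_c$ in (8) satisfies

$$
a_c\ge\frac{\sqrt{2s}\,S(v_c^+)}{\sqrt{1+\Lambda^2\varepsilon}},\qquad a_c\ge\sqrt{\frac{\varepsilon N_*}2}=\frac{\varepsilon^{-3/2}}{\sqrt2}.
$$

Since $\sum_c\sqrt{m_c}\le\sqrt M$, the error terms of Lemma 5.4 add up to at most $\sqrt M\,(3\Lambda\sqrt\varepsilon+8\varepsilon^{3/2})=O(1)$. By (6) and (11),

$$
\operatorname{Per}_\mu(\mathcal A)\ge\frac{(1-\varepsilon)T}{\sqrt{1+\Lambda^2\varepsilon}}-O(s^{-1/2}).
$$

As $s^{-1/2}=\sqrt2\,\varepsilon^{3/2}S_*$, the right side is $(1-O(\varepsilon))T$.

*Upper bound.* Divide $\mathbb R^n$ into slabs of measures $m_c$ by hyperplanes orthogonal to $e_1$. In slab $c$ apply Proposition 4.2, proved below, with $v=v_c^-$. By (11),

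$$
I_\mu(\mathbf v)\le(1+5\varepsilon)(1+\varepsilon)T+7M\Lambda\sqrt{\theta_*}=(1+O(\varepsilon))T.\qquad\square
$$

**Proof of Corollary 2.4.** Here $\theta(1/k)=k^{2/n}$ and

$$
N(1/k)=n(1-k^{-2/n})\ge\tfrac12\min(n,\log k).
$$

The formula is Theorem 2.1 with $\Lambda=1$. With $x=2(\log k)/n$ we have $S(1/k)^2/\log k=(e^x-1)/x$, which tends to one exactly when $x\to0$. $\square$

**Proof of Theorem 3.1.** Fix $\mathbf v$. For all large $n$, the functions $\theta$, $N$ and $S$ of $\mu_n$ agree with those of $\mu$ on $[\frac12\min_iv_i,1)$. The cylinders over the cells of a partition of $\mathbb R^n$ have the same measures and perimeters as the cells themselves. So the upper bound in (4) follows from Theorem 2.1.

For the lower bound let $\mathcal A$ be a partition with $\mu(A_i)=v_i$. By the reverse martingale theorem and Kolmogorov's zero–one law,

$$
\mu_n(A_i^{(n)})=\mathbb P(X\in A_i\mid X_{n+1},X_{n+2},\dots)\to v_i\qquad\text{a.s.}
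$$

Let $C$ and $N_0$ be the constants of Theorem 2.1 for $2\Lambda$, and assume $N_*\ge N_0+1$. By continuity, that theorem almost surely applies to the sectional partitions $\mathcal A^{(n)}$ for all large $n$. It gives

$$
\liminf_{n\to\infty}\operatorname{Per}_{\mu_n}(\mathcal A^{(n)})\ge\big(1-CN_*^{-1/4}\big)\sum_iv_iS(v_i)\qquad\text{a.s.}
$$

Fatou's lemma and (5) yield the same bound for $\operatorname{Per}_\mu(\mathcal A)$.

As $k\to\infty$ we have $\theta(1/k)\to\infty$, so each term of the sum defining $N(1/k)$ increases to one. Hence $N(1/k)\to\infty$, which gives the last assertion. $\square$

**Proof of Corollary 3.2.** Put $\theta=\theta(1/k)$ and $m=(c\theta)^{1/b}$. For each $\delta>0$, all but finitely many $\lambda_j$ lie between $(1-\delta)cj^{-b}$ and $(1+\delta)cj^{-b}$. The exceptional terms contribute $O(\log\theta)=o(m)$ to the sums in (2) and in $N$. Comparison with Riemann sums gives

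$$
2\log k\sim m\int_0^1b\log\frac1x\,dx=bm,\qquad N(1/k)\sim m\int_0^1(1-x^b)\,dx=\frac{bm}{b+1}.
$$

It remains to insert these relations and $\theta=m^b/c$ in $S^2=\theta N/2$. $\square$

**Proof of Proposition 4.1.** Let $K$ be compact and $z\in\mathbb R$. The expected number of $i$ with $\sup_K\xi_i>z$ is $e^{-z}\int\sup_{x\in K}\varphi_n(w-Bx)\,dw$, which is finite. Since $\xi$ is bounded below on $K$ by any single $\xi_i$, only finitely many cells meet $K$. Each difference $\xi_i-\xi_j$ is affine with gradient $B(W_i-W_j)$, and this is almost surely nonzero for $i\ne j$. The cells are therefore closed and convex with disjoint interiors, and $\Sigma=\bigcup_{i<j}(C_i\cap C_j)$. Almost surely no three of the $\xi_i$ agree on a common hyperplane.

For fixed $x$, the points $(\xi_i(x),W_i-Bx)$ form a Poisson process with intensity $e^{-z}\,dz\,\varphi_n(w)\,dw$. Hence $\mathbb P(\xi(x)\le z)=\exp(-e^{-z})$, and for the maximizing index $i$ the vector $W_i-Bx$ is standard normal.

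(i) For two points $(u,w)$ and $(u',w')$ put $z(x)=u+\log\varphi_n(w-Bx)$. Let $H$ be the hyperplane on which $z(x)=u'+\log\varphi_n(w'-Bx)$. The multivariate Mecke equation ([10], Theorem 4.4) gives

$$
\mathbb E\int_\Sigma g\,d\mathcal H^{n-1}=\frac12\int\Big(\int_Hg(x)\exp(-e^{-z(x)})\,\mathcal H^{n-1}(dx)\Big)e^{-u-u'}\,du\,du'\,dw\,dw'.
$$

As $u'$ varies, $H$ runs through the level sets of an affine function with gradient $B(w-w')$. We apply the coarea formula in $u'$ and then substitute $z=z(x)$ for $u$. The right side becomes

$$
\frac12\int g(x)\,dx\cdot\int_{\mathbb R}e^{-2z}\exp(-e^{-z})\,dz\cdot\mathbb E|B(Z-Z')|,
$$

with $Z,Z'$ independent and standard normal. The middle factor equals one. Thus $\kappa=\frac12\mathbb E|B(Z-Z')|\le(\frac12\sum_jb_j)^{1/2}$.

(ii) Let $\psi(w)=\int\varphi_n(w-Bx)\,\mu(dx)$. Then $\int_{C_i}e^{\xi_i}\,d\mu\le e^{U_i}\psi(W_i)$. By Hölder's inequality,

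$$
\mu(C_i)^{1+t}\le\Big(\int_{C_i}e^{\xi_i}\,d\mu\Big)^t\int_{C_i}e^{-t\xi_i}\,d\mu\le\int_{C_i}\Big(\frac{\psi(W_i)}{\varphi_n(W_i-Bx)}\Big)^t\mu(dx).
$$

We sum over $i$ and take expectations. With independent $X\sim\mu$ and $Z\sim\gamma_n$, this gives

$$
\mathbb E\sum_i\mu(C_i)^{1+t}\le\mathbb E\Big(\frac{\psi(BX+Z)}{\varphi_n(Z)}\Big)^t=\prod_j(1+b_j\lambda_j)^{-t/2}\,\mathbb E\,e^{t(Z_j^2-\widetilde Z_j^2)/2},
$$

where $\widetilde Z_j=(\sqrt{b_j}X_j+Z_j)/\sqrt{1+b_j\lambda_j}$. The variables $Z_j$ and $\widetilde Z_j$ are standard normal with squared correlation $1-\rho_j$. Their sum and difference are independent, so $(Z_j^2-\widetilde Z_j^2)/2$ is distributed as $\sqrt{\rho_j}$ times a product of two independent standard normal variables. The last expectation therefore equals $(1-t^2\rho_j)^{-1/2}$. $\square$

**Proof of Proposition 4.2.** Dilating space by $\sqrt{\theta(v)}$ divides all perimeters and $S(v)$ by $\sqrt{\theta(v)}$, and leaves $N=N(v)$ unchanged. So we assume $\theta(v)=1$. Then $\lambda_1>1$ and $S(v)=\sqrt{N/2}$. Put $r_j=(1-1/\lambda_j)_+$ and $\eta=N^{-1/3}\le1$.

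*Step 1: large cells are rare.* For $\ell\ge1$ let $\mathcal T_\ell$ be independent tessellations as in Proposition 4.1, with $b_j=e^{\ell\eta}r_j$. Call a cell large if its measure exceeds $\eta v$, and small otherwise.

Fix $\ell$ and put $y_j=(e^{\ell\eta}-1)r_j$. For $\lambda_j>1$,

$$
1+b_j\lambda_j=\lambda_j(1+y_j),\qquad\rho_j=\frac{r_j+y_j}{1+y_j}\le r_j+\log(1+y_j).
$$

By concavity of the logarithm, $\Delta:=\sum_j\log(1+y_j)\ge\ell\eta N$. Take $t=\eta/8$. We use Proposition 4.1(ii), equation (2), and the bound $(1-x)^{-1/2}\le e^x$ for $0\le x\le\frac12$:

$$
\mathbb E\sum_i\mu(C_i)^{1+t}\le v^t\exp\Big(-\frac{t\Delta}2+t^2(N+\Delta)\Big)\le v^t\exp\Big(-\frac{t\ell\eta N}4+t^2N\Big)\le v^t\exp\Big(-\frac{\ell N^{1/3}}{64}\Big).
$$

Since $\eta^{-t}\le2$, the expected total measure of the large cells of $\mathcal T_\ell$ is at most

$$
\delta_\ell=2\exp(-\ell N^{1/3}/64).
$$

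*Step 2: refinement.* Let $F_0=F$, and let $F_\ell$ be the intersection of $F_{\ell-1}$ with the union of the large cells of $\mathcal T_\ell$. A *piece* is a set of positive measure of the form

$$
F\cap C^{(1)}\cap\dots\cap C^{(\ell)},
$$

where $C^{(j)}$ is a cell of $\mathcal T_j$, the cell $C^{(\ell)}$ is small, and the preceding ones are large. The pieces are convex, have disjoint interiors, and have measure at most $\eta v$. Because $\mathbb E\mu(F_\ell)\le\delta_\ell\to0$, they almost surely cover $F$ up to a null set.

Let $\Sigma_\ell$ be the union of the cell boundaries of $\mathcal T_\ell$. The boundaries of the pieces lie in

$$
\partial F\cup\bigcup_{\ell\ge1}(\Sigma_\ell\cap F_{\ell-1}).
$$

A point belongs to the reduced boundaries of at most two pieces, since each of them has Lebesgue density $\frac12$ there. Also $\int_{\partial F}p\,d\mathcal H^{n-1}\le2(2\pi\lambda_1)^{-1/2}\le1$. Put $w=\frac12\sum_K\operatorname{Per}_\mu(K)$, the sum being over all pieces. As $\Sigma_\ell$ is independent of $F_{\ell-1}$, Proposition 4.1(i) gives

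$$
\mathbb Ew\le1+\sqrt{\frac N2}\Big(e^{\eta/2}\mu(F)+\sum_{\ell\ge1}e^{(\ell+1)\eta/2}\delta_\ell\Big)\le(1+\eta)\sqrt{\frac N2}\,\mu(F)+2,\tag{12}
$$

provided that $N$ exceeds an absolute constant $N_1>1$. Fix a realization in which the pieces cover $F$ up to a null set and $w$ is at most the right side of (12).

*Step 3: exact measures.* Enumerate the pieces as $K_1,K_2,\dots$, and define almost everywhere on $F$

$$
R(x)=\sum_{l<m}\mu(K_l)+\mu\big(K_m\cap\{y:y_1\le x_1\}\big),\qquad x\in K_m.
$$

The map $R$ sends $\mu|_F$ to Lebesgue measure on $[0,\mu(F)]$, which we regard as a circle. Divide this circle into arcs of lengths $v_1,\dots,v_q$, and rotate the division uniformly at random. Let $A_i$ be the preimage of the $i$th arc, and add the remaining null set to $A_1$. Then $\mu(A_i)=v_i$.

A piece $K$ corresponds to an arc of length $\mu(K)\le\eta v<v$. It is therefore cut at most once, by a hyperplane orthogonal to $e_1$. This happens with probability at most $q\mu(K)/\mu(F)\le\eta$, because $qv\le\mu(F)$.

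By the divergence theorem for the field $pe_1$, the weighted area of any such section of $K$ is at most $\operatorname{Per}_\mu(K)+\int_K|\partial_1p|\,dx$. Moreover, $\int_{\mathbb R^n}|\partial_1p|\,dx\le\lambda_1^{-1/2}\le1$. Each $A_i$ is, up to a null set, a countable union of pieces and parts of cut pieces, and perimeter is countably subadditive. Averaging over the rotation, we obtain

$$
\mathbb E\Big[\frac12\sum_i\operatorname{Per}_\mu(A_i)\Big]\le w+\eta(2w+1)\le(1+5\eta)\sqrt{\frac N2}\,\mu(F)+7.
$$

Some rotation satisfies this bound, and undoing the dilation completes the proof. $\square$
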